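\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thermometry of a deeply degenerate Fermi gas without thermal equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Bose-Einstein condensate can measure the temperature of a deeply degenerate Fermi gas without thermalizing with it, and can bound the entropy of a Fermi gas that is not thermal at all. The observable is the decay rate of the condensate fraction. Starting from the quantum Boltzmann equation, we relate this rate exactly to the excitation energy at the Fermi surface. For a thermal gas, the temperature follows from the rate, the masses, and the interspecies scattering length, with no input of atom numbers or trap frequencies. For a nonthermal and possibly anisotropic gas with a single Fermi surface, we prove that the same reading $T_Q$ limits the entropy per particle to $(\pi^2/2)k_BT_Q/T_F$ plus an explicit cubic term, at any mass ratio. The leading coefficient is optimal. The recoil spectrum of the scattered atoms calibrates the rate, so that the scattering length can be eliminated too. For $^{41}$K in $^6$Li, we estimate that an exposure of 0.6\,s reaches 1\% of the Fermi temperature $T_F$ with a counting error of 2\%. The work is theoretical, and the method is restricted to normal Fermi gases.
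\end{abstract}

\maketitle

\section{Introduction}

Degenerate Fermi gases of atoms \cite{DeMarco} have become a standard setting for many-body physics. Which phases they can reach is decided by their entropy, and the best cooling methods now operate at a few percent of the Fermi temperature $T_F$. At this level, images of the fermions carry little thermal information. Progress in cooling therefore depends on indirect thermometry.

Lous \emph{et al.}~\cite{Lous} introduced a simple solution. They let a small $^{41}$K cloud thermalize with a $^6$Li Fermi sea for 10\,s and inferred $T/T_F=0.059(5)$ from its condensate fraction. Their method covers about $0.03$ to $0.1\,T_F$ and requires the atom numbers of both species. They identified slow thermalization as an obstacle on the way to $0.01\,T_F$. Karpov \emph{et al.}~\cite{Karpov} recently used this thermometer in an Er-Li mixture and reported $T/T_F=0.0243(5)^{+0.007}$. The one-sided margin, fourteen times the statistical error, comes from a simulation of light-induced heating of the fermions. Their fermions do not collide with each other, and can retain holes \cite{Timmermans}, a hot halo, or an anisotropy. Equilibrium, both between the species and within the Fermi gas, has thus become the limiting assumption.

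Here we remove this assumption. An atom at rest can be set in motion only by an excitation of the Fermi sea. We show that the rate of such events measures the excitation energy, however that energy is distributed, and that it bounds the entropy from above. An upper bound on the entropy is what a cooling experiment needs to establish.

The closest earlier work is that of Ferrari \cite{Ferrari}, who proposed the Pauli-suppressed collision rate of a slow test particle as a thermometer. The $T^2$ law for this rate is known \cite{Ferrari,Bruun,Christensen}, collisional decoherence of impurities has been measured \cite{Cetina}, and a condensate has been suggested as a means to observe the rate \cite{Christensen}. Other probes that avoid thermalization use dephasing \cite{Mitchison}, work statistics \cite{Johnson}, or spin exchange \cite{Bouton}. All these approaches take the gas itself to be thermal. In one-dimensional edge channels, the integrated current noise is known to give the energy of a nonthermal distribution \cite{Degiovanni,Levkivskyi}, and our Eq.~(\ref{eq:energy}) is an identity of that kind. To our knowledge, its use for a mobile probe in three dimensions, the self-calibration, and the bounds for nonthermal gases are new.

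Section~\ref{sec:idea} states the method and its main properties and illustrates them for the $^6$Li-$^{41}$K mixture. Section~\ref{sec:kin} contains the kinetic derivation. In Sec.~\ref{sec:results}, we apply it to thermal and nonthermal gases and examine the uncertainties. The entropy bound is proved in the Appendix.

\section{Condensate decay as a Fermi gas thermometer}
\label{sec:idea}

We begin with the general relations and then insert the parameters of Ref.~\cite{Lous}.

\subsection{Basic idea}

A condensate of bosons with mass $m_B$ is brought into contact with $\nu$ spin states of fermions with mass $m_F$. The interspecies scattering length is $a$. As usual, we define
\begin{equation}
\xi=\frac{4m_Bm_F}{(m_B+m_F)^2},\qquad \alpha=1-\xi .
\end{equation}
The fermions have an arbitrary distribution $0\le f(\varepsilon,\Omega)\le1$ over kinetic energy $\varepsilon$ and direction $\Omega$. We write $h=1-f$ for the holes.

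For a pure condensate, the condensate fraction $\beta$ decays at the rate
\begin{equation}
\Gamma\equiv-\frac{d\ln\beta}{dt}=\kappa Q,\qquad
\kappa=\frac{\nu a^2(m_B+m_F)^2}{\pi\hbar^3m_B},
\label{eq:rate}
\end{equation}
where
\begin{equation}
Q=\int_0^\infty\! d\varepsilon\int_{\alpha\varepsilon}^{\varepsilon}\! d\varepsilon'\,
\big\langle f(\varepsilon,\Omega)\,h(\varepsilon',\Omega')\big\rangle .
\label{eq:Q}
\end{equation}
The brackets average over the spin states and over pairs of directions that enclose the scattering angle. We define the reading $T_Q$ of the thermometer by $Q=(\pi^2/6)(k_BT_Q)^2$, so that
\begin{equation}
k_BT_Q=\frac{1}{|a|(m_B+m_F)}\sqrt{\frac{6\hbar^3m_B\Gamma}{\pi\nu}} .
\label{eq:central}
\end{equation}
No density, atom number, or trap frequency appears.

This reading has two properties. First, if the gas is thermal with temperature $T$ and chemical potential $\mu$, then for $\xi<1$
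\begin{equation}
0\le 1-\frac{T_Q^2}{T^2}\le\frac{6}{\pi\sin\pi\xi}\,e^{-\xi\mu/k_BT}.
\label{eq:thermal}
\end{equation}
Since $Q$ increases with $\xi$, any smaller value of $\xi$ may also be used on the right, which covers equal masses.

Second, the reading retains a meaning out of equilibrium. We say that the gas has a \emph{single Fermi surface} if, for every direction, there is an energy $\varepsilon_0(\Omega)$ such that $f\ge1/2$ for $\varepsilon<\varepsilon_0$ and $f\le1/2$ otherwise. This allows for deformed surfaces, hot tails, and dilute holes at any depth. For every such distribution, the entropy per particle obeys
\begin{equation}
\frac{S}{Nk_B}\le\frac{\pi^2}{2}\,\theta+
\left[\frac{7\pi^4}{120}+\frac{48\,(1+\alpha^3e^{\pi^2\theta/6})}{\xi^3}\right]\theta^3 .
\label{eq:entropy}
\end{equation}
Here $\theta=T_Q/T_F$, and $E_F=k_BT_F$ is the Fermi energy at the mean density per spin state. For equal masses, the second term in the brackets can be dropped and no condition on the Fermi surface is needed.

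\subsection{Case of the $^6$Li-$^{41}$K mixture}
\label{ssec:LiK}

With $m_B/m_F=6.81$ and $\nu=2$, we have $\xi=0.447$ and
\begin{equation}
\Gamma=1.535\times10^{-4}\,{\rm s}^{-1}\left(\frac{a}{60\,a_0}\right)^2\left(\frac{T_Q}{\rm nK}\right)^2 ,
\end{equation}
where $a_0$ is the Bohr radius. For $T\le0.06\,T_F$, Eq.~(\ref{eq:thermal}) shows that $T_Q$ differs from $T$ by less than 0.1\%. The bound (\ref{eq:entropy}) exceeds the leading term $\pi^2\theta/2$ by 47\% at $\theta=0.06$, by 7.5\% at $\theta=0.024$, and by 1.3\% at $\theta=0.01$. Both statements improve as the gas gets colder.

As an example, we take $T_F=710$\,nK and $N_B=1.3\times10^4$ bosons from Ref.~\cite{Lous}. We place the mixture in a box of side $50\,\mu$m and switch off the Li-Li interaction. A depletion of 5\% corresponds to $N_{\rm sc}=650$ scattered atoms and to a counting error $\delta T/T=1/(2\sqrt{N_{\rm sc}})=2\%$. At $0.06\,T_F$ and the background value $a=60\,a_0$, this takes 0.18\,s, compared with the hold time of 10\,s used for equilibration. At $0.01\,T_F$ and $a=200\,a_0$, it takes 0.6\,s. The range of the thermometer is set by the exposure time and by $a$, and no critical temperature has to be matched to $T$.

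\section{Kinetic description}
\label{sec:kin}

We use the quantum Boltzmann equation for the mixture \cite{Geist,Carr}, with the constant cross section $4\pi a^2$. Both species have free-particle spectra, and the gas is uniform over the condensate. The relations of Sec.~\ref{sec:idea} hold exactly within this model. We first calculate the total rate (Sec.~\ref{ssec:total}), then the recoil spectrum and the effect of atoms that have already left the condensate (Sec.~\ref{ssec:recap}). From now on $\hbar=k_B=1$.

\subsection{Collision rate of a condensed atom}
\label{ssec:total}

Let $g=2\pi a(m_B+m_F)/(m_Bm_F)$ be the coupling constant. A boson at rest is scattered at the rate
\begin{equation}
\Gamma=2\pi\nu g^2\!\int\!\frac{d^3p\,d^3p'}{(2\pi)^6}\,f_{\bf p}h_{\bf p'}\,
\delta\!\left(\varepsilon-\varepsilon'-\frac{|{\bf p}-{\bf p}'|^2}{2m_B}\right).
\end{equation}
The measure is $d^3p\,d^3p'=m_F^2\,pp'\,d\varepsilon\,d\varepsilon'\,d\Omega\,d\Omega'$. We integrate over the cosine of the angle between ${\bf p}$ and ${\bf p}'$. The delta function gives $m_B/(pp')$, provided that
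\begin{equation}
(p-p')^2\le\frac{m_B}{m_F}(p^2-p'^2)\le(p+p')^2 .
\end{equation}
This condition is equivalent to $\alpha\varepsilon\le\varepsilon'\le\varepsilon$. The factors $pp'$ cancel, as is familiar from $s$-wave kinetics \cite{Luiten}, and the remaining angles contribute $8\pi^2$. Hence $\Gamma=\nu g^2m_F^2m_BQ/(4\pi^3)$, which is Eq.~(\ref{eq:rate}).

To interpret $Q$, let $f$ be isotropic and consider a \emph{window} $I=[\varepsilon_-,\varepsilon_+]$ with $\varepsilon_-=\alpha\varepsilon_+$. Every pair $\varepsilon'<\varepsilon$ in $I$ is kinematically allowed. The particles in $I$, if packed to its bottom, would fill it up to $\varepsilon_*=\varepsilon_-+\int_If\,d\varepsilon$. Let $\Delta=f$ above $\varepsilon_*$ and $\Delta=h$ below. The pairs in $I$ contribute
\begin{align}
Q_I&=\int_I(\varepsilon-\varepsilon_-)f\,d\varepsilon-\frac12\Big(\int_If\,d\varepsilon\Big)^2\nonumber\\
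&=\int_I|\varepsilon-\varepsilon_*|\,\Delta(\varepsilon)\,d\varepsilon .
\label{eq:energy}
\end{align}
The second line follows because particles above $\varepsilon_*$ and holes below it are equal in number. Thus $Q_I$ is the excitation energy in the window, per unit density of states. If $f=1$ below $I$ and $f=0$ above it, then $Q=Q_I$. For equal masses, the window is the whole positive axis.

\subsection{Recoil spectrum and recapture}
\label{ssec:recap}

Let $W_+$ be the rate, per final boson state and multiplied by the volume, at which a boson receives a momentum ${\bf q}$ and an energy $\omega>0$. Let $W_-$ refer to the reverse process. Then
\begin{equation}
W_+=2\pi\nu g^2\!\int\!\frac{d^3p}{(2\pi)^3}f_{\bf p}h_{\bf p-q}\,
\delta(\varepsilon_{\bf p}-\varepsilon_{\bf p-q}-\omega),
\end{equation}
and $W_-$ follows by exchanging $f$ and $h$. For isotropic $f$, the angular integral gives
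\begin{subequations}
\label{eq:W}
\begin{align}
W_+&=\frac cq\,R,& R&=\int_{\varepsilon_q}^\infty f(\varepsilon)h(\varepsilon-\omega)\,d\varepsilon,\\
W_--W_+&=\frac cq\,D,& D&=\int_{\varepsilon_q-\omega}^{\varepsilon_q}f(\varepsilon)\,d\varepsilon .
\end{align}
\end{subequations}
Here $c=2\pi\nu a^2(1+m_F/m_B)^2$ and $\varepsilon_q=(q/2+m_F\omega/q)^2/2m_F\ge\omega$. The Pauli principle implies
\begin{equation}
0\le D\le\omega .
\label{eq:D}
\end{equation}

For a boson that starts at rest, $\omega=q^2/2m_B$, $\varepsilon_q=\omega/\xi$, and $\int d^3q\,c/[(2\pi)^3q]=\kappa\int d\omega$. The recoil spectrum is therefore
\begin{equation}
\frac{d\Gamma}{d\omega}=\kappa R(\omega)=\kappa\int_{\omega/\xi}^\infty f(\varepsilon)h(\varepsilon-\omega)\,d\varepsilon .
\label{eq:spectrum}
\end{equation}

Now let the excited boson states have occupations $n_{\bf q}$, with angular average $\bar n(\omega)$. Per condensed atom, the net flux into such a state is $W_+(1+n_{\bf q})-W_-n_{\bf q}$. In the absence of boson-boson collisions, this gives at any time
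\begin{equation}
-\frac{d\ln\beta}{dt}=\kappa\left[Q-\int_0^\infty\bar n(\omega)D(\omega)\,d\omega\right].
\label{eq:balance}
\end{equation}
Because $W_--W_+$ is linear in $f$, it suffices here that one of the two distributions is isotropic, with $D$ evaluated for the angular average of $f$. If neither is isotropic, the correction is still linear in $n_{\bf q}$ and vanishes at the start of the exposure.

Let $n_{\rm th}$ and $\bar v$ be the density and the mean speed of the noncondensed bosons. Then $n_{\rm th}\bar v=(m_B/\pi^2)\int\omega\bar n\,d\omega$, and Eqs.~(\ref{eq:D}) and (\ref{eq:balance}) yield
\begin{equation}
-\frac{d\ln\beta}{dt}\le\kappa Q\le-\frac{d\ln\beta}{dt}+\frac c2\,n_{\rm th}\bar v .
\label{eq:bracket}
\end{equation}
Both limits involve only measurable properties of the bosons. The upper one is attained when $D=\omega$, that is, when the fermion states between $\alpha\omega/\xi$ and $\omega/\xi$ are filled. This is the situation in deep degeneracy.

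Equilibrium thermometry is the stationary case of Eq.~(\ref{eq:balance}). If $\beta$ is constant, $D=\omega$, and $\bar n$ is the Bose function $b_{T_B}(\omega)=(e^{\omega/T_B}-1)^{-1}$, then $Q=\pi^2T_B^2/6$ and $T_Q=T_B$.

\section{Thermometry results}
\label{sec:results}

We treat a thermal gas in Sec.~\ref{ssec:thermal}, eliminate $\kappa$ in Sec.~\ref{ssec:self}, and discuss the entropy bound in Sec.~\ref{ssec:entropy}. Section~\ref{ssec:internal} concerns probes that thermalize internally, as in the existing experiments. Section~\ref{ssec:unc} collects the uncertainties.

\subsection{Temperature of a thermal gas}
\label{ssec:thermal}

Let $f$ be the Fermi-Dirac function, continued to negative energies. The integral of $f(\varepsilon)h(\varepsilon')$ over all real $\varepsilon'<\varepsilon$ equals $\int_0^\infty\omega\,b_T(\omega)\,d\omega=\pi^2T^2/6$. Every pair in this integral that is missing from Eq.~(\ref{eq:Q}) satisfies $\varepsilon'\le\alpha\varepsilon$. With $h(\varepsilon')\le e^{(\varepsilon'-\mu)/T}$, we find
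\begin{align}
0\le\frac{\pi^2T^2}{6}-Q&\le T\int_{-\infty}^\infty f(\varepsilon)\,e^{(\alpha\varepsilon-\mu)/T}d\varepsilon\nonumber\\
&=\frac{\pi T^2}{\sin\pi\alpha}\,e^{-\xi\mu/T}.
\end{align}
This proves Eq.~(\ref{eq:thermal}). There are no corrections in powers of $T/T_F$. The fermion density enters only through the exponential, so a slow variation of the density across the probe does not bias the reading.

\subsection{Self-calibration}
\label{ssec:self}

The recoil spectrum contains its own normalization. Let $f$ be isotropic and smooth, with $f(0)=1$ and $f(\infty)=0$, but otherwise arbitrary. Differentiating Eq.~(\ref{eq:spectrum}) gives
\begin{equation}
R'(0)=-\frac{f(0)h(0)}{\xi}+\int_0^\infty f\,\frac{df}{d\varepsilon}\,d\varepsilon=-\frac12 .
\end{equation}
If $P(\omega)\propto R(\omega)$ is the short-time energy distribution of the scattered bosons, in any units, then
\begin{equation}
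Q=-\frac{1}{2P'(0)}\int_0^\infty P(\omega)\,d\omega .
\label{eq:self}
\end{equation}
The scattering length, the exposure time, and the detection efficiency have all dropped out.

For a thermal gas, the slope need not be resolved. Detailed balance gives $R=b_TD$, and $D=\omega$ up to kinematic corrections that are exponentially small in the moments of $R$. The mean recoil energy is then
\begin{equation}
\langle\omega\rangle=\frac{2\zeta(3)}{\zeta(2)}\,T=1.4615\,T .
\label{eq:mean}
\end{equation}
The relative variance of $\omega$ is $3\zeta(2)\zeta(4)/[2\zeta(3)^2]-1=0.85$. The counting error is thus $0.92/\sqrt{N_{\rm sc}}$, or 3.6\% in our example.

Equations~(\ref{eq:self}) and (\ref{eq:mean}) extend to an interacting normal gas at the level of Landau theory, to leading order in $T/T_F$. The quasiparticle collision integral has the same form as above \cite{Bruun,Christensen}, with effective masses and with an amplitude that depends on $q/k_F$ and $\omega/(qv_F)$. Here $k_F$ and $v_F$ are the Fermi momentum and velocity. The squares of these ratios are of order $(m_B/m_F)T/T_F$ and $(m_F/m_B)T/T_F$. At low temperature the amplitude is therefore constant, and it changes only $\kappa$. The boson mass needed to convert momentum into energy changes only at order $(k_Fa)^2$.

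\subsection{Entropy of a nonthermal gas}
\label{ssec:entropy}

For a given energy, the Fermi-Dirac distribution has the largest entropy. This fact and Eq.~(\ref{eq:energy}) explain the leading term of Eq.~(\ref{eq:entropy}), but they do not prove it. Excitations outside the window are seen with reduced weight, the density of states is not constant, and an anisotropic distribution could conceivably avoid the allowed scattering angles. The Appendix shows that the first two effects cost only a term of order $\theta^3$ and that the third costs nothing.

The coefficient $\pi^2/2$ cannot be lowered. A thermal gas has $S/N=\pi^2T/(2T_F)+O(T^3/T_F^3)$, and its reading approaches $T$ by Eq.~(\ref{eq:thermal}). The bound increases with $\theta$, so the upper limit in Eq.~(\ref{eq:bracket}) may be inserted for $Q$.

The preferred mixtures differ from those of equilibrium thermometry, which favors heavy bosons \cite{Lous}. For $^7$Li in $^6$Li, the cubic term is a 4\% correction already at $\theta=0.06$. For Er in Li, it falls below the leading term only at $\theta\approx0.01$.

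\subsection{Probe in internal equilibrium}
\label{ssec:internal}

In a dense probe, boson-boson collisions also change $\beta$. They conserve energy, however, and this leaves a weaker statement. Let the bosons form an ideal gas with temperature $T_B$ and condensate fraction $\beta$, either uniform or trapped and treated semiclassically. Let $f$ be isotropic, and let $\dot E$ be the power that flows from the fermions to the bosons.

By Eqs.~(\ref{eq:W}) and (\ref{eq:D}), each condensed atom contributes at least $\kappa[M-2\zeta(3)T_B^3]$ to $\dot E$, where $M=\int\omega R\,d\omega$. Next consider two excited states with momenta $k<k'$ and occupations $n>n'$. The net upward flux is
\begin{equation}
\frac cq\big[R(n-n')-Dn'(1+n)\big]\ge-\frac cq\,\omega\,b_{T_B}(\omega)\,n ,
\end{equation}
where we used $n'(1+n)=b_{T_B}(\omega)(n-n')$. The angular average of $1/q$ is $1/k'$, so the sum over final states again gives $\kappa\int d\omega$. Each excited atom thus contributes at least $-2\zeta(3)\kappa T_B^3$. Altogether,
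\begin{equation}
\dot E\ge\kappa N_B\big[\beta M-2\zeta(3)T_B^3\big].
\label{eq:power}
\end{equation}

To relate $M$ to the energy, we keep only the pairs in one window $I$ and write $\varepsilon-\varepsilon'=\int_{\varepsilon'}^\varepsilon dx$. Let $U(x)\ge0$ be the smaller of $\int_x^{\varepsilon_+}f$ and $\int_{\varepsilon_-}^xh$. These two integrals differ by $|x-\varepsilon_*|$, and $\int_IU\,dx=Q_I$. Hence, for every $\lambda>0$,
\begin{equation}
M\ge\int_I\big(U^2+|x-\varepsilon_*|\,U\big)\,dx\ge\lambda Q_I-\frac{\lambda^3}{6}.
\end{equation}
The last step is the pointwise inequality $U^2+(y-\lambda)U\ge-\frac14[\max(\lambda-y,0)]^2$. The choice $\lambda=\sqrt{2Q_I}$ gives $M\ge(2\sqrt2/3)Q_I^{3/2}$. Equality holds for a double step with $f=1/2$ between the steps. With $Q_I=\pi^2T_I^2/6$, we obtain
\begin{equation}
T_I\le\frac{1.066}{\beta^{1/3}}\left[T_B^3+\frac{\dot E}{2\zeta(3)\kappa N_B}\right]^{1/3}.
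\label{eq:internal}
\end{equation}

A stationary probe that is only heated by its surroundings has $\dot E\le0$. At $\beta=0.8$, the equilibrium method can then underestimate $T_I$ by at most a factor of 1.15, whatever the shape of the isotropic distribution. If the fermions are heated instead, Eq.~(\ref{eq:internal}) converts a bound on the heat flow into a bound on $T_I$, without a simulation of $f$.

\subsection{Uncertainties}
\label{ssec:unc}

The following are estimates of effects in the example of Sec.~\ref{ssec:LiK}, and not exact bounds.

First, the kinetic equation is of lowest order in $k_Fa$, which is 0.013 and 0.044 in the two cases. Corrections of this relative order affect $\kappa$ and are removed by self-calibration. The description also requires a level spacing and a boson mean field well below $T$. Both are below 0.1\,nK, while $T\ge7$\,nK. The interaction should be switched on slowly compared with $1/T$.

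Second, the scattered atoms act back on the condensate. The recapture term in Eq.~(\ref{eq:bracket}) reaches about 10\% of $\kappa Q$ at the end of the exposure at $0.01\,T_F$, and less than 1\% at $0.06\,T_F$. It can be determined from the same image. With a K-K scattering length of $60\,a_0$, a scattered atom collides with another boson with a probability of a few percent. A tight trap would enlarge both effects.

Third, the probe cools the sample. At $0.01\,T_F$, the 650 scattered atoms lower $T$ by about 6\% during the exposure, and at $0.06\,T_F$ by about 1\%. The energy removed is the measured recoil energy, so this shift can be corrected.

Fourth, the conversion of $T_Q$ into $\theta$ needs a separate measurement of $T_F$. In an inhomogeneous trap, the entropy bound applies to the gas at the position of the probe. It says nothing about atoms that never pass through that region.

Published data allow a rough check of $\kappa$. For a thermal Fermi gas and $\beta\to1$, the heat flow is $2\zeta(3)\kappa N_B(T^3-T_B^3)$. We combine this with the ideal-gas heat capacity $12\zeta(4)(T/\omega_B)^3$ and the values $T=53$\,nK, $N_B=1.6\times10^4$, and $\omega_B=2\pi\times70$\,Hz of Ref.~\cite{Lous}. The resulting relaxation time is 1.7\,s, while 2.5(5)\,s was observed. This estimate neglects the intraspecies interactions and the sizable thermal fraction of that experiment.

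\section{Conclusion}

The decay of a condensate measures the excitation energy of the Fermi gas around it. The resulting thermometer contains the equilibrium method as its stationary limit, but needs neither thermalization nor the boson number, and its intrinsic bias vanishes exponentially at low temperature. Its reading also bounds the entropy of a nonthermal, anisotropic gas, with the optimal leading coefficient.

These results are derived within kinetic theory and await an experimental test. For interacting fermions we have only the leading-order argument of Sec.~\ref{ssec:self}. Superfluids are not covered, and for them the equilibrium method keeps its advantage. The natural first application is a noninteracting Fermi gas near $0.02\,T_F$ or below, where the assumption of equilibrium is now the main source of error.

\appendix
\section{Proof of the entropy bound}

We measure energies in units of $E_F$. Let $s(y)=-y\ln y-(1-y)\ln(1-y)$, and define
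\begin{equation}
\rho[f]=\int\!\sqrt\varepsilon\,\langle f\rangle\,d\varepsilon,\qquad
\sigma[f]=\int\!\sqrt\varepsilon\,\langle s(f)\rangle\,d\varepsilon ,
\end{equation}
with averages over directions and spin states. The actual gas has $\rho=2/3$ and $S/N=3\sigma/2$. We shall prove that, for every $\theta>0$ and every distribution with a single Fermi surface and finite $\rho$,
\begin{equation}
\sigma\le\frac Q\theta+\eta\Big(\frac13+\rho\Big)+C\theta^3 ,
\label{eq:linear}
\end{equation}
where
\begin{equation}
\eta=\frac{\pi^2\theta}{6},\qquad C=\frac{7\pi^4}{180}+\frac{32\,(1+\alpha^3e^\eta)}{\xi^3}.
\end{equation}
Setting $\rho=2/3$ and $Q=\pi^2\theta^2/6$ then gives Eq.~(\ref{eq:entropy}). The case $Q=0$ follows by letting $\theta\to0$. Since Eq.~(\ref{eq:linear}) is linear in $\sigma$, $Q$, and $\rho$, it suffices to treat one spin state.

\emph{Reduction to isotropic distributions.} We use the Hardy-Littlewood rearrangement \cite{HLP} on each energy shell. Let $|\cdot|$ denote the normalized solid angle. For $0<u<1$, define
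\begin{equation}
f_u(\varepsilon)=\inf\big\{y\ge0:\ |\{\Omega:f(\varepsilon,\Omega)>y\}|\le u\big\}.
\end{equation}
Each $f_u$ is an isotropic distribution. As a function of $u$, it takes the same values with the same weights as $f$ does as a function of $\Omega$. Hence $\sigma[f]=\int_0^1\sigma[f_u]\,du$, and likewise for $\rho$.

In Eq.~(\ref{eq:Q}), each of the directions $\Omega$ and $\Omega'$ is uniformly distributed. The probability that both $f(\varepsilon,\Omega)>y$ and $f(\varepsilon',\Omega')>y'$ is at most the smaller of the two separate probabilities. Integration over $y$ and $y'$ gives
\begin{equation}
\big\langle f(\varepsilon,\Omega)f(\varepsilon',\Omega')\big\rangle\le\int_0^1f_u(\varepsilon)f_u(\varepsilon')\,du .
\end{equation}
Since $h=1-f$, it follows that $Q[f]\ge\int_0^1Q[f_u]\,du$.

The function $F(\varepsilon)=|\{\Omega:\varepsilon_0(\Omega)>\varepsilon\}|$ is nonincreasing. We have $f_u\ge1/2$ where $F>u$, and $f_u\le1/2$ where $F\le u$. Thus each $f_u$ has a single Fermi surface, and it is enough to prove Eq.~(\ref{eq:linear}) for isotropic $f$.

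\emph{Choice of the window.} Let $\alpha>0$, and consider
\begin{equation}
\Phi(\varepsilon)=\int_{\alpha\varepsilon}^\varepsilon\Big[f(x)-\frac12\Big]dx .
\end{equation}
This continuous function is nonnegative for $\varepsilon\le\varepsilon_0$ and nonpositive for $\varepsilon\ge\varepsilon_0/\alpha$. In between, its derivative $[f(\varepsilon)-\frac12]-\alpha[f(\alpha\varepsilon)-\frac12]$ is nonpositive. There is therefore an $\varepsilon_+$ with $\Phi(\varepsilon_+)=0$, $\Phi\ge0$ below it, and $\Phi\le0$ above it. We take $I=[\alpha\varepsilon_+,\varepsilon_+]$ and define $\varepsilon_-$, $\varepsilon_*$, and $\Delta$ as in Sec.~\ref{ssec:total}.

The allowed pairs in Eq.~(\ref{eq:Q}) fall into three classes: both energies in $I$, or $\varepsilon>\varepsilon_+$, or $\varepsilon'<\varepsilon_-$. The classes are disjoint, because $\varepsilon>\varepsilon_+$ implies $\varepsilon'\ge\alpha\varepsilon>\varepsilon_-$. The first class gives Eq.~(\ref{eq:energy}). For the other two, the sign of $\Phi$ yields
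\begin{equation}
\int_{\alpha\varepsilon}^\varepsilon h\,dx\ge\frac{\xi\varepsilon}{2},\qquad
\int_{\varepsilon'}^{\varepsilon'/\alpha}f\,dx\ge\frac{\xi\varepsilon'}{2\alpha},
\end{equation}
respectively. Consequently $Q\ge\int w\Delta\,d\varepsilon$, with
\begin{equation}
w(\varepsilon)=
\begin{cases}
\xi\varepsilon/(2\alpha), & \varepsilon<\varepsilon_-,\\
|\varepsilon-\varepsilon_*|, & \varepsilon\in I,\\
\xi\varepsilon/2, & \varepsilon>\varepsilon_+ .
\end{cases}
\end{equation}

\emph{Position of the Fermi edge.} Let $L=\int_0^{\varepsilon_-}\!\sqrt\varepsilon\,h\,d\varepsilon$. Within $I$, the particles above $\varepsilon_*$ and the holes below it have equal integrals over $d\varepsilon$, and the particles carry the larger factor $\sqrt\varepsilon$. Hence $\rho\ge\frac23\varepsilon_*^{3/2}-L$. By Young's inequality,
\begin{equation}
\varepsilon_*\le\frac13+\frac23\varepsilon_*^{3/2}\le\frac13+\rho+L .
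\label{eq:edge}
\end{equation}

\emph{Entropy estimate.} We have $s(f)=s(\Delta)$, and $s(y)-zy\le\ln(1+e^{-z})$ for all real $z$. We apply this with $z=w/(\theta\sqrt\varepsilon)$ for $\varepsilon\ge\varepsilon_-$, and with $z=w/(\theta\sqrt\varepsilon)-\eta$ below. This gives
\begin{equation}
\sigma-\frac Q\theta+\eta L\le\int_0^\infty\!\sqrt\varepsilon\,\ln(1+e^{-z})\,d\varepsilon .
\label{eq:legendre}
\end{equation}
We bound each of the three regions by extending its nonnegative integrand to the whole positive axis. In the outer regions we use $\ln(1+e^{-z})\le e^{-z}$ and $\int_0^\infty\!\sqrt\varepsilon\,e^{-r\sqrt\varepsilon}d\varepsilon=4/r^3$. They contribute at most $32\theta^3/\xi^3$ and $32\alpha^3e^\eta\theta^3/\xi^3$.

For the window, we substitute $v=|\varepsilon-\varepsilon_*|/\sqrt\varepsilon$. The two branches are $\sqrt\varepsilon=y_\pm=(Y\pm v)/2$, with $Y=\sqrt{v^2+4\varepsilon_*}$ and $|dy_\pm/dv|=y_\pm/Y$. Together they turn $\sqrt\varepsilon\,d\varepsilon$ into $2(y_+^3+y_-^3)\,dv/Y=2(v^2+\varepsilon_*)\,dv$. The window thus contributes at most
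\begin{equation}
\int_0^\infty\!2(v^2+\varepsilon_*)\ln(1+e^{-v/\theta})\,dv=\eta\varepsilon_*+\frac{7\pi^4}{180}\theta^3 .
\end{equation}
The right-hand side of Eq.~(\ref{eq:legendre}) is therefore at most $\eta\varepsilon_*+C\theta^3$. When Eq.~(\ref{eq:edge}) is inserted, the terms $\eta L$ cancel, and Eq.~(\ref{eq:linear}) follows.

For $\alpha=0$, we take $I=[0,\infty)$. The outer regions are then absent, $L=0$, and the condition on the Fermi surface is never used. This completes the proof.

\end{document}
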